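\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\game}{\mathcal G}
\newcommand{\cset}{\mathcal C}
\newcommand{\Col}{\mathtt{Col}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Stay}{\mathit{Stay}}
\newcommand{\nat}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\upto}[2]{[#1]^{\le #2}}
\title{A Short Proof for Stochastic Parity Games\\ on Lossy Channel Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abdulla, Clemente, Mayr, and Sandberg:
when both players use finite memory, the almost-sure winning sets of a
stochastic parity game on a \emph{lossy channel system} are effectively
regular, and memoryless strategies suffice.
First, we characterize the winning sets in a class of infinite games that
includes all games with a \emph{finite attractor}.
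The characterization uses one decreasing iteration per color, and needs neither
subgames nor the solution of reachability games.
Then, a single application of Higman's lemma shows that the iteration is finite
on lossy channel systems.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
A lossy channel system is a finite automaton that operates on unbounded queues
from which messages may vanish \cite{AJ96}.
In its stochastic game version \cite{ABAMS08}, two players choose the
transitions of the automaton and the losses happen at random.
The game graph is infinite.
Given a parity condition, the task is to compute the states from which a player
can win with probability one.

\paragraph{Previous work.}
For unrestricted strategies, this task is solvable for B\"uchi and generalized
B\"uchi conditions \cite{ABAMS08,BS13}, and undecidable for parity conditions
\cite{BBS07}.
Baier, Bertrand, and Schnoebelen \cite{BBS07} recovered decidability for one
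player by allowing only finite-memory strategies.
Abdulla, Clemente, Mayr, and Sandberg \cite{ACMS13} extended this to two
players.
Under the finite-memory restriction, they proved that all stochastic parity
games with a finite attractor are memoryless determined, and that the winning
sets are effectively regular for lossy channel systems.

The simplest earlier proof known to us is in their journal version
\cite{ACMS14}.
It adapts the recursion of McNaughton \cite{McN93} and Zielonka \cite{Zie98}.
For each color there is an iteration, and each round of it solves two
reachability games by further iterations.
The two resulting \emph{force sets} are removed, which leaves a subgame for the
recursive call.
The winning strategies of both players are pieced together from recursive
strategies and forcing strategies, and termination is proved separately for the
reachability iteration and the parity iteration.
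For stochastic parity games on finite graphs, see \cite{AH00,CJH03}, and
\cite{HSTZ16} for an algorithm in McNaughton's style.

\paragraph{Our contribution.}
We reprove both theorems of \cite{ACMS13} in full
(Theorems~\ref{thm:determinacy} and~\ref{thm:lcs}).
We keep the induction on colors from \cite{McN93,Zie98,ACMS14}, but change the
statement proved by induction.
Our statement concerns an \emph{arbitrary} set $Q$ of states, and those pairs of
strategies under which the run happens to remain in $Q$.
The set need not be a subgame, and it may contain high colors.
This has three effects.
\begin{itemize}
\item
Nothing has to be removed in preparation for a recursive call.
Force sets therefore disappear, together with their strategies and their
correctness and termination proofs.
\item
Only one strategy has to be constructed.
The almost-surely winning strategy for color $n$ is taken unchanged from the
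induction hypothesis for color $n-1$.
\item
There is only one kind of iteration, so one termination argument suffices.
\end{itemize}
The outside results that we use are Higman's lemma, Fatou's lemma, two textbook
facts on Markov chains, and closure properties of regular languages.
In particular, we use no determinacy theorem, and we do not need the theorem
that lossy channel systems have a finite attractor.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Games.}
The model is that of \cite{ACMS13}.
A \emph{game} $\game$ of \emph{rank} $N$ has a set of states
$S=S^0\uplus S^1\uplus S^R$, a transition relation on $S$, and a coloring
$\Col:S\to\{0,\dots,N\}$.
The set $\Post(s)$ of successors of any state $s$ is nonempty and countable.
In a state of $S^x$, Player~$x$ picks the successor.
In a \emph{random} state $s\in S^R$, it is drawn from a fixed distribution with
support $\Post(s)$.
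A \emph{run} is an infinite path.
Player~$x$ \emph{wins} a run if the highest color seen infinitely often is
congruent to $x$ modulo~$2$.

For $Q\subseteq S$, we write $\upto Qn$ for the set of states in $Q$ of color at
most $n$, and $\Pre(Q)$ for the set of states with a successor in $Q$.
We call $Q$ \emph{sink-free} if $Q\subseteq\Pre(Q)$.

\paragraph{Strategies.}
A \emph{finite-memory strategy} of Player~$x$ consists of a finite set $M$, an
initial value $m_0\in M$, an update function $\mu:S\times M\to M$, and a choice
of $\tau(s,m)\in\Post(s)$ for all $s\in S^x$ and $m\in M$.
After a path $s_0\cdots s_k$ with $s_k\in S^x$ it moves to $\tau(s_k,m_k)$,
where $m_{i+1}=\mu(s_i,m_i)$.
A \emph{memoryless strategy} of Player~$x$ is a function $f$, defined on a
subset of $S^x$, with $f(s)\in\Post(s)$.
If it is total, then it is a finite-memory strategy with $|M|=1$.

\paragraph{Scenarios.}
A \emph{scenario} $\pi$ consists of an initial state and a finite-memory
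strategy for each player.
It defines a Markov chain on \emph{configurations} $(s,m^0,m^1)$, which record
the state and both memories, and hence a probability measure on runs.
Only countably many configurations are reachable from the initial one.
We call their states \emph{reachable in $\pi$}.
We say that $\pi$
\begin{itemize}
\item \emph{lies in} $Q$ if all states reachable in $\pi$ belong to $Q$;
\item \emph{follows} a memoryless strategy $f$ if it moves to $f(s)$ from every
reachable configuration whose state $s$ is in the domain of $f$.
\end{itemize}
Restarting the chain in a reachable configuration changes only the initial state
and the initial memory values.
The result is again a scenario, called a \emph{continuation} of $\pi$.
If $\pi$ lies in $Q$ or follows $f$, then so do its continuations.

\paragraph{Winning Sets.}
A player wins a scenario \emph{almost surely} (a.s.), or \emph{with positive
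probability} (w.p.p.), if the runs won by that player have measure $1$, or
positive measure, respectively.
The winner of a run does not depend on any finite prefix.
Thus, a player who wins some continuation of $\pi$ w.p.p.\ also wins $\pi$
w.p.p.

A finite-memory strategy of Player~$x$ \emph{wins a.s.\ from $s$} if Player~$x$
wins a.s.\ every scenario that starts in $s$ and uses this strategy.
The \emph{a.s.\ winning set} of Player~$x$ consists of the states from which
some finite-memory strategy of Player~$x$ wins a.s.
The corresponding notions for w.p.p.\ are defined in the same way.

\paragraph{Attractors and Repetition.}
An \emph{attractor} is a set of states that is reached a.s.\ from every state
under all strategies.
We say that $\game$ has the \emph{repetition property} if, in every scenario,
almost every run visits some state infinitely often.
A finite attractor $A$ implies this property: every continuation reaches $A$
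a.s., so almost every run visits $A$, and hence some state of $A$, infinitely
often.

We recall two facts on countable Markov chains \cite[Section~1.5]{Nor97}.
A transient configuration is a.s.\ visited only finitely often.
A chain started in a recurrent configuration a.s.\ visits each reachable
configuration infinitely often.
They give the following form of the argument on bottom strongly connected
components used in \cite{ACMS13}.

\begin{lemma}
\label{lem:zero-one}
Assume the repetition property.
Let $\pi$ be a scenario that lies in $\upto Sn$, and let $x=n\bmod 2$.
If Player~$x$ wins w.p.p.\ every continuation of $\pi$ that lies in
$\upto S{n-1}$, then Player~$x$ wins $\pi$ a.s.
\end{lemma}
\begin{proof}
The memories are finite, so almost every run visits some configuration
infinitely often.
By the first fact, almost every run reaches a recurrent configuration.
It therefore suffices to show that Player~$x$ wins a.s.\ each continuation
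$\pi'$ from a recurrent configuration.
Let $c$ be the highest color of a state reachable in $\pi'$.
By the second fact, Player~$c\bmod 2$ wins $\pi'$ a.s.
If $c=n$, this is Player~$x$.
If $c<n$, then Player~$x$ wins $\pi'$ w.p.p.\ by assumption, so again
$c\bmod 2=x$.
\qed
\end{proof}

\section{Parity Conditions}
\label{sec:parity}

We define a set $\cset_n(Q)\subseteq Q$ for all $n\ge-1$ and all $Q\subseteq S$.
Throughout, $x=n\bmod 2$.
Informally, $\cset_n(Q)$ is a set in which Player~$x$ can avoid the colors above
$n$ and win a.s., given the promise that the run will not leave $Q$.
We start from $\upto Qn$ and keep deleting two kinds of states: those where
Player~$x$ cannot remain in the current set for one more step, and those that
the recursive call awards to the opponent.

Formally, for $W\subseteq Q$ let
\[
\Stay^x_Q(W):=\bigl\{s\in W \bigm| \Post(s)\cap W\neq\emptyset
\text{ and }(s\in S^x\text{ or }\Post(s)\cap Q\subseteq W)\bigr\}.
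\]
Put $\cset_{-1}(Q):=\emptyset$.
For $n\ge0$, define a sequence indexed by ordinals by
\begin{equation}
\label{eq:scheme}
W_0:=\upto Qn,\qquad
W_{\alpha+1}:=\Stay^x_Q(W_\alpha)\setminus\cset_{n-1}(W_\alpha),
\end{equation}
taking intersections at limit ordinals.
The sequence is non-increasing, so it is eventually constant.
Its final value is $\cset_n(Q)$.

The set $C=\cset_n(Q)$ is unchanged by the step in \eqref{eq:scheme}.
Since $\Stay^x_Q(C)$ and $\cset_{n-1}(C)$ are subsets of $C$, this means that
\begin{equation}
\label{eq:fix}
\Stay^x_Q(C)=C\qquad\text{and}\qquad\cset_{n-1}(C)=\emptyset.
\end{equation}
In particular, every set $\cset_n(Q)$ is sink-free.

When $n$ and $Q$ are fixed, we write $D_\alpha:=\cset_{n-1}(W_\alpha)$, and we
say that the states in $W_\alpha\setminus W_{\alpha+1}$ have \emph{level}
$\alpha$.
Each state of $W_0\setminus C$ has exactly one level, and all states of
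$D_\alpha$ have level $\alpha$.
The next lemma establishes that the scheme is correct.

\begin{lemma}
\label{lem:correct}
Assume the repetition property.
Let $n\ge-1$, $x=n\bmod2$, $Q\subseteq S$, and $C=\cset_n(Q)$.
\begin{enumerate}
\item[(i)]
There is a memoryless strategy $f:C\cap S^x\to C$ such that Player~$x$ wins
a.s.\ every scenario that starts in $C$, lies in $Q$, and follows $f$.
\item[(ii)]
If $Q$ is sink-free, there is a memoryless strategy $g:Q\cap S^{1-x}\to Q$ such
that Player~$1-x$ wins w.p.p.\ every scenario that starts outside $C$, lies in
$\upto Qn$, and follows $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$.
For $n=-1$, both $C$ and $\upto Qn$ are empty, so there are no scenarios to
consider, and $g$ may pick any successors in $Q$.
For $n\ge0$, we derive each claim from the other claim for $n-1$.

\paragraph{Claim (i).}
By \eqref{eq:fix}, $C$ is sink-free and $\cset_{n-1}(C)=\emptyset$.
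So (ii), for $n-1$ and the set $C$, gives a memoryless strategy
$f:C\cap S^x\to C$ such that Player~$x$ wins w.p.p.\ every scenario that lies in
$\upto C{n-1}$ and follows $f$.

Let $\pi$ start in $C$, lie in $Q$, and follow $f$.
Then $\pi$ lies in $C$: the moves of Player~$x$ stay in $C$ by the choice of
$f$, and all other moves do so because $\Stay^x_Q(C)=C$.
Thus every continuation of $\pi$ lies in $C\subseteq\upto Sn$ and follows $f$,
and Lemma~\ref{lem:zero-one} shows that Player~$x$ wins $\pi$ a.s.

\paragraph{Claim (ii).}
Let $f_\alpha:D_\alpha\cap S^{1-x}\to D_\alpha$ be given by (i), for $n-1$ and
the set $W_\alpha$.
For $s\in Q\cap S^{1-x}$, define $g(s)$ by the first case that applies:
\begin{enumerate}
\item if $s\in D_\alpha$ for some $\alpha$, take $f_\alpha(s)$;
\item if $s$ has a level $\alpha$ and a successor in $Q\setminus W_\alpha$, take
such a successor;
\item otherwise, take any successor in $Q$.
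\end{enumerate}
Let $\pi$ start outside $C$, lie in $W_0=\upto Qn$, and follow $g$.
Its initial state has a level.
Let $\alpha$ be the least level of a state reachable in $\pi$, and let $t$ be a
reachable state of that level.
By minimality, $\pi$ lies in $W_\alpha$.

We show that $t\in D_\alpha$.
Otherwise $t\notin\Stay^x_Q(W_\alpha)$.
Since $\pi$ lies in $W_\alpha$, the state $t$ does have a successor in
$W_\alpha$.
Hence $t\notin S^x$, and $t$ has a successor in $Q\setminus W_\alpha$.
Some such successor is reachable in $\pi$: by a random move if $t\in S^R$, and
by case~2 if $t\in S^{1-x}$.
This is impossible, as $\pi$ lies in $W_\alpha$.

Now take a continuation of $\pi$ that starts in $t$.
It starts in $D_\alpha=\cset_{n-1}(W_\alpha)$, lies in $W_\alpha$, and follows
$f_\alpha$ by case~1.
So Player~$1-x$ wins it a.s., and therefore wins $\pi$ w.p.p.
\qed
\end{proof}

Memoryless determinacy is the case $Q=S$.

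\begin{theorem}
\label{thm:determinacy}
Let $\game$ be a game of rank $N$ that has a finite attractor or, more
generally, the repetition property, and let both players be restricted to
finite-memory strategies.
For $x\in\{0,1\}$, choose $n\in\{N,N+1\}$ with $n\bmod2=x$.
Then $\cset_n(S)$ is the a.s.\ winning set of Player~$x$, and
$S\setminus\cset_n(S)$ is the w.p.p.\ winning set of Player~$1-x$.
In each case, one memoryless strategy wins from the whole set.
\end{theorem}
\begin{proof}
The set $S$ is sink-free, and every scenario lies in $S=\upto Sn$.
Take $f$ and $g$ from Lemma~\ref{lem:correct} with $Q=S$, and extend $f$
arbitrarily to a total memoryless strategy.
Then $f$ wins a.s.\ from $\cset_n(S)$, and $g$ wins w.p.p.\ from its complement.
Since $f$ and $g$ are themselves finite-memory strategies, neither winning set
can be larger.
\qed
\end{proof}

\paragraph{Remark.}
The two choices of $x$ give all four winning sets of \cite{ACMS13}: the sets
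called $\cset_N(\game)$ and $\mathcal D_N(\game)$ there are our $\cset_N(S)$ and
$S\setminus\cset_{N+1}(S)$.
Using one family of sets, with the players exchanging roles from one color to
the next, is already done in \cite{ACMS14}.
A similar alternation underlies the trap-depth games of \cite{GPRT14}.
Iterating a one-step operator and reading a strategy off the ordinal stages is
familiar from $\mu$-calculus descriptions of winning sets \cite{EJ91,AH00,BS13}.
The difference from \cite{ACMS13,ACMS14} is that \eqref{eq:scheme} recurses
directly on $W_\alpha$, although this set may have dead ends and random
transitions that leave it.
This does no harm: after the least reachable level $\alpha$ has been chosen, the
scenario under consideration lies in $W_\alpha$ anyway.

\section{Lossy Channel Systems}
\label{sec:lcs}

A \emph{stochastic game lossy channel system} (SG-LCS) has finitely many control
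states, each with an owner in $\{0,1\}$ and a color in $\{0,\dots,N\}$.
It has $d$ channels over a finite message alphabet, a loss rate $0<\lambda<1$,
and finitely many \emph{rules} $q\xrightarrow{\mathit{op}}q'$ between control
states.
The operation $\mathit{op}$ either does nothing, or appends a given message to a
given channel, or removes a given message from the front of a given channel.
In the last case, the rule is enabled only if that message is at the front.

The induced game has states $(q,w,b)$, where $q$ is a control state,
$w=(w_1,\dots,w_d)$ lists the channel contents, and $b\in\{0,1\}$.
The color of such a state is that of $q$.
\begin{itemize}
\item
The state $(q,w,1)$ belongs to the owner of $q$.
An enabled rule $q\xrightarrow{\mathit{op}}q'$ leads to $(q',w',0)$, where $w'$
is the result of applying $\mathit{op}$ to $w$.
If no rule is enabled, an additional \emph{idle rule} leads to $(q,w,0)$.
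\item
The state $(q,w,0)$ is random.
Every message is deleted with probability $\lambda$, independently of the
others, and the next state is $(q,w',1)$, where $w'$ is what remains.
\end{itemize}
We encode $(q,w,b)$ as the word $q\,b\,w_1\#\cdots\#w_d$, and call a set of
states \emph{regular} if its encodings form a regular language.

Write $(q,w,b)\preceq(q,w',b)$ if $w$ can be obtained from $w'$ by deleting
messages.
This is the subword order on encodings.
By Higman's lemma \cite{Hig52}, every infinite sequence $s_1,s_2,\dots$ of
states has indices $j<k$ with $s_j\preceq s_k$.
Two further properties are immediate from the definition of the game.
\begin{description}
\item[(L1)] Exactly one endpoint of each transition is random.
\item[(L2)] If $r\preceq r'$ are random states, then
$\Post(r)\subseteq\Post(r')$.
\end{description}

\section{From Scheme to Algorithm}
\label{sec:algorithm}

Fix an SG-LCS and its induced game $\game$.
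We show that \eqref{eq:scheme} can be executed as it stands, which proves the
main theorem.

\begin{theorem}
\label{thm:lcs}
In an SG-LCS whose players are restricted to finite-memory strategies, the a.s.\
and w.p.p.\ winning sets of both players are regular, and automata for them can
be computed.
On each of these sets, the player concerned has a memoryless winning strategy.
\end{theorem}

There are three steps.
Theorem~\ref{thm:determinacy} applies to $\game$ (Lemma~\ref{lem:repetition}),
the iteration is finite (Lemma~\ref{lem:termination}), and it can be carried out
on regular languages (Lemma~\ref{lem:computable}).

\paragraph{Repetition.}
Long channel contents shrink on average.
This is the idea behind the finite attractor results of \cite{ABRS05,BBS06}.
The weaker property that we need follows from a bound on expectations.

\begin{lemma}
\label{lem:repetition}
$\game$ has the repetition property.
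\end{lemma}
\begin{proof}
Fix a scenario whose initial state holds $\ell$ messages.
Let $L_k$ be the number of messages in the $k$-th non-random state of the run,
so that $L_1\le\ell$.
A rule adds at most one message, and then each message survives with probability
$1-\lambda$.
Hence $\Ex[L_{k+1}]\le(1-\lambda)(\Ex[L_k]+1)$, and by induction
$\Ex[L_k]\le\max(\ell,1/\lambda)$.
Fatou's lemma gives $\Ex[\liminf_kL_k]\le\liminf_k\Ex[L_k]<\infty$.
So on almost every run, $L_k$ takes some value infinitely often.
Only finitely many states hold that number of messages.
\qed
\end{proof}

\paragraph{Termination.}
The reason for termination is that, once a random state has been deleted after
the first round, all larger states are gone one round later.

\begin{lemma}
\label{lem:termination}
For all $n\ge0$ and $Q\subseteq S$, the sequence \eqref{eq:scheme} satisfies
$W_{i+1}=W_i$ for some $i\in\nat$.
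\end{lemma}
\begin{proof}
We make two observations about finite levels.

(a) \emph{A state $s$ of level $i\ge1$ has a successor of level $i$ or $i-1$.}
If $s\in D_i$, this holds because $D_i$ is sink-free.
Otherwise, $s$ is in $\Stay^x_Q(W_{i-1})$ but not in $\Stay^x_Q(W_i)$.
For sets $W$ with $s\in W\subseteq Q$, membership of $s$ in $\Stay^x_Q(W)$
depends only on $\Post(s)\cap W$.
So $s$ has a successor in $W_{i-1}\setminus W_i$.

(b) \emph{A random state with a successor of level $i$ is not in $W_{i+2}$.}
Indeed, that successor is in $Q\setminus W_{i+1}$, so the state is not in
$\Stay^x_Q(W_{i+1})$.

Suppose that every finite level is nonempty.
By (a) and (L1), infinitely many finite levels contain a random state.
Choose random states $r_1,r_2,\dots$ of finite levels $i_1,i_2,\dots$ with
$i_1\ge1$ and $i_{j+1}\ge i_j+2$.
By Higman's lemma, $r_j\preceq r_k$ for some $j<k$.
By (a), $r_j$ has a successor of level at most $i_j$, and by (L2) this is also a
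successor of $r_k$.
Now (b) gives $r_k\notin W_{i_j+2}$, contrary to $i_k\ge i_j+2$.
\qed
\end{proof}

\paragraph{Computability.}
On encodings, each rule is computed by a finite transducer: it rewrites the
first two letters, and inserts or removes at most one message at an end of a
channel.
For the idle rule, the transducer is restricted to the regular set of non-random
states where no other rule is enabled.
The loss step is also a finite transduction, which rewrites $b$ and deletes
messages.
Regular languages are effectively closed under preimages of finite transductions
and under Boolean operations \cite{Ber79}.
Hence, for regular $W\subseteq Q$ we can compute automata for $\Pre(W)$ and for
\[
\Stay^x_Q(W)=\bigl(W\cap\Pre(W)\bigr)\setminus
\bigl(\Pre(Q\setminus W)\setminus S^x\bigr).
\]

\begin{lemma}
\label{lem:computable}
Given $n\ge-1$ and a regular set $Q\subseteq S$, the set $\cset_n(Q)$ is
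effectively regular.
\end{lemma}
\begin{proof}
We use induction on $n$; the case $n=-1$ is trivial.
The set $W_0$ is effectively regular, since colors depend only on control
states.
By the formula above and the induction hypothesis, an automaton for $W_{i+1}$
can be computed from one for $W_i$.
We do this until $W_{i+1}=W_i$, a test that is decidable.
By Lemma~\ref{lem:termination} the test eventually succeeds, and then
$\cset_n(Q)=W_i$.
\qed
\end{proof}

By Lemma~\ref{lem:repetition} and Theorem~\ref{thm:determinacy}, the four
winning sets are $\cset_N(S)$, $\cset_{N+1}(S)$, and their complements, and each
has a memoryless winning strategy.
Lemma~\ref{lem:computable} computes them.
This completes the proof of Theorem~\ref{thm:lcs}.

\paragraph{Remark.}
The journal version \cite{ACMS14} also computes finite descriptions of the
strategies.
These can be read off the proof of Lemma~\ref{lem:correct}.
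Order the rules, and whenever $g$ has to pick a successor in a set $V$, use the
first rule that leads into $V$.
For regular $Q$, there are finitely many nonempty levels, and all the sets
involved in cases 1--3 are effectively regular.
Moreover, $f$ is a strategy of type $g$ for $n-1$ and a regular set.
By induction on $n$, the set of states in which $f$ or $g$ applies a given rule
is effectively regular.

\section{Conclusions and Discussion}

We have derived memoryless determinacy and effective regularity from the single
recurrence \eqref{eq:scheme}.
Its correctness rests on choosing a reachable state of least level, and its
termination on one application of Higman's lemma.

The proof also shows where each assumption is needed.
Finiteness of the memories and the repetition property enter only through
Lemma~\ref{lem:zero-one}.
The two examples at the end of \cite{ACMS13} show that neither assumption can
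simply be omitted.
The repetition property is strictly weaker than the existence of a finite
attractor, as a game consisting of infinitely many absorbing states shows.
Termination uses only (L1), (L2), and the fact that $\preceq$ is a well
quasi-order.
We make no claim of improved running time.

\end{document}
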